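\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Agot{\mathfrak{A}}
\newcommand\di{\partial}
\newcommand\I{\mathfrak{i}}

\begin{document}

\begin{center}
{\bf\Large Every meromorphic function on the disc is the Gauss map of either a bounded or an almost proper minimal surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
We prove that every meromorphic function on the disc or the plane is the Gauss map either of a bounded conformal minimal immersion into $\R^3$ or of an almost proper one, and never of both. The bounded case occurs exactly for quotients of two functions in the Bergman space on the disc with exponent $4$ and weight $1-|z|^2$. The same dichotomy holds in $\R^n$ for $n>3$. On an arbitrary open Riemann surface, a bounded and a proper minimal immersion cannot have the same Gauss map. We also show that ``almost proper'' cannot be replaced by ``proper'' in the dichotomy.

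\smallskip
\noindent{\bf Keywords}\ \ Minimal surface, Gauss map, Calabi--Yau problem, Bergman space, Liouville equation.

\smallskip
\noindent{\bf MSC (2020):}\ \ 53A10, 30H20, 30F45}
\end{quote}

\section{Introduction}\label{sec:intro}

Fix a connected open Riemann surface $M$ and an integer $n\ge3$. A map $X\colon M\to\R^n$ is a conformal minimal immersion exactly when $\di X$ is a holomorphic $1$-form with coefficients in the punctured null quadric
\[
\Agot_*=\{z\in\C^n\setminus\{0\}: z_1^2+\cdots+z_n^2=0\};
\]
see \cite{Osserman}. Its \emph{Gauss map} is the holomorphic map $G_X=[\di X]\colon M\to Q_{n-2}$, where $Q_{n-2}\subset\CP^{n-1}$ is the projectivization of $\Agot_*$. For $n=3$ it carries the same information as the \emph{complex Gauss map} $g_X=\di X_3/(\di X_1-\I\,\di X_2)\colon M\to\CP^1$.

Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} proved that every holomorphic map $M\to Q_{n-2}$ is a Gauss map. Their theorem leaves open which maps occur once the behaviour of the surface at infinity is prescribed. For complete surfaces this is an old question; see Fujimoto \cite{Fujimoto}, Weitsman and Xavier \cite{WX}, and the account by Alarc\'on and L\'arusson \cite{ALa}. We answer it for bounded minimal discs, and we find that the remaining maps have a geometric description too.

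A continuous map $X\colon M\to\R^n$ is \emph{almost proper} if, for every compact set $K\subset\R^n$, all connected components of $X^{-1}(K)$ are compact (see e.g.\ \cite{AF26}). Proper maps are almost proper, and almost proper immersions are complete. Our main result is the following.

\begin{theorem}\label{th:main}
Let $M$ be a simply connected open Riemann surface and $n\ge3$. For every holomorphic map $\Gscr\colon M\to Q_{n-2}$, exactly one of the following holds.
\begin{enumerate}[\rm (A)]
\item $\Gscr$ is the Gauss map of a bounded conformal minimal immersion $M\to\R^n$.
\item $\Gscr$ is the Gauss map of an almost proper conformal minimal immersion $M\to\R^n$.
\end{enumerate}
\end{theorem}

On $\C$ the first alternative is impossible by Liouville's theorem, so the second always holds. On the unit disc $\D$ the alternative is decided by an integral.

\begin{theorem}\label{th:criterion}
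For a holomorphic map $\Gscr\colon\D\to Q_{n-2}$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\Gscr$ is the Gauss map of a bounded conformal minimal immersion $\D\to\R^n$.
\item $\Gscr=[F']$ for a bounded holomorphic immersion $F\colon\D\to\C^n$.
\item $\Gscr=[f]$ for a holomorphic map $f\colon\D\to\C^n$, which may have isolated zeros, such that
\begin{equation}\label{eq:Bergman}
\int_\D|f|^2(1-|z|^2)\,dA<\infty.
\end{equation}
\item No almost proper conformal minimal immersion $\D\to\R^n$ has the Gauss map $\Gscr$.
\end{enumerate}
If these conditions fail, then the almost proper immersions form a residual subset of the space of all conformal minimal immersions $\D\to\R^n$ with the Gauss map $\Gscr$.
\end{theorem}

In dimension three this reads as follows.

\begin{corollary}\label{cor:3}
A meromorphic function $g$ on $\D$ is the complex Gauss map of a bounded conformal minimal immersion $\D\to\R^3$ if and only if $g=b/a$, where $a$ and $b$ are holomorphic and
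\[
\int_\D\big(|a|^4+|b|^4\big)(1-|z|^2)\,dA<\infty.
\]
Every other meromorphic function on $\D$, and every meromorphic function on $\C$, is the complex Gauss map of an almost proper conformal minimal immersion. On $\D$ this is the case whenever the Nevanlinna characteristic of $g$ satisfies $\int_0^1e^{4T(r,g)}(1-r)\,dr=\infty$.
\end{corollary}

Fujimoto \cite{Fujimoto} proved that the Gauss map of a complete nonflat minimal surface in $\R^3$ omits at most four points, and the examples of Voss (see \cite[\S8]{Osserman}) show that any four points can be omitted. Each of these facts now has an extrinsic counterpart.

\begin{corollary}\label{cor:four}
Every holomorphic map $\D\to\CP^1$ omitting five points is the complex Gauss map of a bounded conformal minimal immersion. The universal covering $\D\to\CP^1\setminus\{a_1,\ldots,a_4\}$ of the complement of any four points is the complex Gauss map of an almost proper one.
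\end{corollary}

Bounded and proper surfaces are the subjects of the Calabi--Yau and Sullivan problems. Nadirashvili \cite{Nadirashvili} constructed a complete bounded minimal disc, and Morales \cite{Morales} a proper minimal surface conformal to the disc. In fact, every bordered Riemann surface admits immersions of both kinds \cite{AF15,ALo}, so the conformal structure does not distinguish them. The Gauss map does, whatever the topology.

\begin{theorem}\label{th:never}
Let $M$ be an open Riemann surface, and let $X\colon M\to\R^n$ be a nonconstant bounded conformal harmonic map, possibly with branch points. Then no almost proper conformal minimal immersion $M\to\R^n$ has the same Gauss map as $X$.
\end{theorem}

In particular, the Gauss map of a Nadirashvili surface is the Gauss map of a complete minimal surface but of no proper one. The next result shows that (B) cannot be strengthened.

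\begin{theorem}\label{th:notproper}
There is a meromorphic function on $\C$ which is not the complex Gauss map of any proper conformal minimal immersion $\C\to\R^3$.
\end{theorem}

Simple connectivity cannot be dropped from Theorem \ref{th:main} either, since a constant map on $\C\setminus\{0\}$ satisfies neither (A) nor (B). We do not characterize the Gauss maps of complete surfaces or of proper surfaces, and our existence results are confined to the disc and the plane.

As in \cite{AFL}, the unknown is a nowhere vanishing holomorphic \emph{multiplier} of the Weierstrass data. In case (B) we choose it so as to control a single coordinate, which leads to a problem about functions with prescribed critical points.

Let $M$ be $\D$ or $\C$, and let $\omega\not\equiv0$ be a holomorphic function on $M$. We call $\omega$ \emph{thin} on a domain $W\subset M$ if $h\omega$ has a bounded primitive on $W$ for some nowhere vanishing holomorphic function $h$ on $W$. For $r>0$ with $\{|z|\le r\}\subset M$, consider the two slit annuli
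\[
W_r^+=\{z\in M:|z|>r\}\setminus(-\infty,0),\qquad W_r^-=\{z\in M:|z|>r\}\setminus(0,\infty).
\]
We call $\omega$ \emph{thick} if, for every such $r$, it fails to be thin on at least one of $W_r^\pm$. Both properties depend only on the divisor of $\omega$. Most of the work goes into the following approximation theorem.

\begin{theorem}\label{th:scalar}
Assume that $\omega$ is thick. Let $K\subset M$ be a closed disc centred at $0$, and let $\epsilon>0$ and $R_0>0$. There are a number $R>R_0$, a Jordan domain $\Omega$ with $K\subset\Omega\Subset M$, and a proper holomorphic map $F\colon\Omega\to R\D$ with $F(0)=0$, such that $h=F'/\omega$ is holomorphic and nowhere vanishing on $\Omega$, and $|h-1|<\epsilon$ on $K$.
\end{theorem}

To prove it, we first find an explicit function which has these properties except that properness fails at finitely many logarithmic ends. We then close each end by attaching, through a narrow opening, a domain containing many zeros of $\omega$. Seen through the opening, these zeros act on the Liouville equation as a point mass, and Brouwer's theorem lets us prescribe all the masses at once.

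The closest earlier result is due to Kraus \cite{Kraus}, who proved that the critical sets of bounded holomorphic functions on $\D$ are the zero sets of the Bergman space defined by \eqref{eq:Bergman}. This is the scalar analogue of the equivalence (b)$\Leftrightarrow$(c). Our proof in the vector-valued case combines her use of the Liouville equation with a boundary value problem of the type introduced by Beurling \cite{Beurling}. We also use Heins's theorem on Blaschke products with prescribed critical points \cite{Heins}. The description of solutions of the Liouville equation by boundary measures follows Ivrii \cite{Ivrii}.

\subsection*{Organization of the paper}
Theorem \ref{th:never} is proved in Section \ref{sec:max}, and bounded surfaces are constructed in Section \ref{sec:bounded}. Section \ref{sec:metrics} prepares for the proof of Theorem \ref{th:scalar}, which occupies Section \ref{sec:proof}. Theorems \ref{th:main} and \ref{th:criterion} and their corollaries follow in Section \ref{sec:appl}. Section \ref{sec:example} contains the proof of Theorem \ref{th:notproper}.

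\subsection*{Notation}
We write $\I=\sqrt{-1}$, $\D_r=r\D$, and $bW$ for the boundary of $W$. The set of nowhere vanishing holomorphic functions on $W$ is $\Ocal^*(W)$. We put $|\nabla X|^2=\sum_j|\nabla X_j|^2$ and $e\cdot v=\sum_je_jv_j$. The letters $C$ and $c$ stand for positive constants which may change from line to line.

If $M$ is $\D$ or $\C$, then $\Gscr\colon M\to Q_{n-2}$ has a holomorphic lifting $f\colon M\to\Agot_*$ \cite[Lemma 5.1]{AFL}. Up to translations, the conformal minimal immersions with the Gauss map $\Gscr$ are the maps
\begin{equation}\label{eq:Xh}
X_h(z)=\Re\int_0^zhf\,dz,\qquad h\in\Ocal^*(M),
\end{equation}
and $|\nabla X_h|=|hf|$.

\section{A maximum principle}\label{sec:max}

The following lemma is the source of all the obstructions in this paper. Gradients and Laplacians refer to any conformal metric on $M$.

\begin{lemma}\label{lem:max}
Let $Y\colon M\to\R^n$ be a harmonic map and $U\subset M$ a nonempty open set. Let $p$ be a continuous function on $\overline U$ which is positive and harmonic in $U$ and vanishes on $bU$. If there is a bounded function $v\in\mathscr C^2(U)$ such that
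\[
|\nabla Y|^2\le e^{-2p}\Delta v\quad\text{on }U,
\]
then $Y$ is not almost proper.
\end{lemma}

\begin{proof}
The function $\rho=(1+|Y|^2)^{1/2}$ satisfies $|\nabla\rho|\le|\nabla Y|$ and $\Delta\rho\le|\nabla Y|^2$. Hence, on $U$,
\begin{align*}
\Delta(p\rho)&\le p|\nabla Y|^2+2|\nabla p|\,|\nabla Y|\\
&\le(pe^{-2p}+e^{-p})\Delta v+e^{-p}|\nabla p|^2\le\Delta(2v+e^{-p}).
\end{align*}
So $V_t=2v+e^{-p}+p\,(t-\rho)$ is subharmonic on $U$ for every $t\in\R$.

Suppose that $Y$ is almost proper, and fix $x\in U$. For $t>\rho(x)$, the component $D$ of $\{\rho<t\}$ containing $x$ is relatively compact. The product $p\,(t-\rho)$ vanishes on the boundary of $U\cap D$, so $V_t(x)\le2\sup v+1$ by the maximum principle. Since $p(x)>0$, this is false for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:never}]
Let $Y$ be a conformal minimal immersion with the same Gauss map as $X$. Then $\di Y=h\,\di X$, where $h$ is meromorphic and has no zeros. After rescaling $Y$ we may assume that $U=\{|h|<1\}$ is nonempty. Apply Lemma \ref{lem:max} with $p=-\log|h|$ and $v=|X|^2/2$, noting that $\Delta v=|\nabla X|^2$.
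\end{proof}

\section{Multipliers with a bounded primitive}\label{sec:bounded}

We obtain bounded surfaces by requiring the multiplier to become small, on the boundary, where the primitive approaches the unit sphere.

\begin{lemma}\label{lem:bounded}
If a holomorphic map $f\colon\D\to\C^n$ satisfies \eqref{eq:Bergman}, then there is $h\in\Ocal^*(\D)$ such that $\big|\int_0^zhf\,dz\big|\le1$ for all $z\in\D$.
\end{lemma}

\begin{proof}
By \eqref{eq:Bergman}, the integral $I=\int_\D|f|^2\log(1/|z|)\,dA$ is finite. Fix $r<1$, put $A=\max_{\overline\D_r}|f|$, and pick $s_0$ with $\tanh^2A<s_0<1$. Let $\chi$ be a smooth convex increasing function on $[0,\infty)$ with $\chi(s)=-\log(1-s)$ for $s\le s_0$.

Let $\mathcal K$ be the set of continuous functions $\beta\colon b\D_r\to[0,\chi(A^2)]$. For $\beta\in\mathcal K$, let $h_\beta\in\Ocal^*(\D_r)$ be the function with $h_\beta(0)>0$ for which $-\log|h_\beta|$ is the harmonic extension of $\beta$. Since $|h_\beta|\le1$, the map $F_\beta=\int_0^zh_\beta f\,dz$ is $A$-Lipschitz on $\overline\D_r$, and $|F_\beta|\le A$. Therefore
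\[
\beta\longmapsto\chi(|F_\beta|^2)\big|_{b\D_r}
\]
is a continuous map of $\mathcal K$ into a compact subset of $\mathcal K$. By Schauder's theorem it has a fixed point. Denote the corresponding maps by $h_r$ and $F_r$.

The function $u=\log|h_r|+\chi(|F_r|^2)$ is subharmonic and vanishes on $b\D_r$, so $u\le0$. Thus $|F_r'|\le A(1-|F_r|^2)$ as long as $|F_r|^2\le s_0$. Integration along radii gives $|F_r|\le\tanh A$ on $\D_r$. It follows that $u=\log|h_r|-\log(1-|F_r|^2)$ everywhere, and hence
\[
\Delta u=\frac{4|F_r'|^2}{1-|F_r|^2}+\frac{4|F_r'\cdot\overline{F_r}|^2}{(1-|F_r|^2)^2}
\le\frac{4|F_r'|^2}{(1-|F_r|^2)^2}=4|f|^2e^{2u}\le4|f|^2.
\]
Green's formula now gives $\log h_r(0)=u(0)\ge-2I/\pi$, independently of $r$. As $r\to1$, a subsequence of $h_r$ converges locally uniformly to a function $h$ with $h(0)\ne0$. By Hurwitz's theorem $h$ has no zeros, and the bound $|F_r|\le1$ passes to the limit.
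\end{proof}

\section{Hyperbolic metrics with prescribed zeros}\label{sec:metrics}

In this section $M$ is $\D$ or $\C$, and $\omega\not\equiv0$ is holomorphic on $M$. A holomorphic map $\phi\colon W\to\D$ on a domain $W\subset M$ is called \emph{admissible} if $\phi'/\omega\in\Ocal^*(W)$. Thus $\omega$ is thin on $W$ exactly when an admissible map exists. We set
\[
\sigma_\phi=\frac{|\phi'|}{1-|\phi|^2},\qquad u_\phi=\log\frac{\sigma_\phi}{|\omega|}.
\]
The function $u_\phi$ is smooth and $\Delta u_\phi=4\sigma_\phi^2$. By the Schwarz lemma, $\sigma_\phi$ is at most the Poincar\'e density $\lambda_W$ of curvature $-4$.

We need two classical facts, which are also presented in \cite{KR}. Let $\Omega\Subset M$ be a Jordan domain.
\begin{itemize}
\item There is a proper admissible map $B_\Omega\colon\Omega\to\D$, and it is unique up to an automorphism of $\D$ (Heins \cite[\S29]{Heins}). We write $u_\Omega$ and $\sigma_\Omega$ for the corresponding functions.
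\item Every admissible map $\phi\colon\Omega\to\D$ satisfies $u_\phi\le u_\Omega$ (Nehari \cite{Nehari}). In particular, $u_{\Omega'}\le u_\Omega$ on $\Omega$ if $\Omega\subset\Omega'$.
\end{itemize}

\begin{lemma}\label{lem:limits}
\begin{enumerate}[\rm (a)]
\item If Jordan domains $\Omega_k\Subset M$ increase to a domain on which $\omega$ is not thin, then $u_{\Omega_k}\to-\infty$ locally uniformly.
\item If $\Omega_k,\Omega\Subset M$ are Jordan domains and $b\Omega_k\to b\Omega$ uniformly in suitable parametrizations, then $u_{\Omega_k}\to u_\Omega$ locally uniformly on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $B_k=B_{\Omega_k}$ to vanish at a fixed point $z_0$.

(a) The functions $B_k'/\omega$ are locally uniformly bounded and have no zeros. If a subsequence had a limit other than $0$, then $\omega$ would be thin on the union, by Hurwitz's theorem. Hence $B_k'/\omega\to0$ and $B_k\to0$.

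(b) The normalized Riemann maps $\psi_k\colon(\D,0)\to(\Omega_k,z_0)$ converge to the Riemann map $\psi$ of $\Omega$. The maps $B_k\circ\psi_k$ are Blaschke products of bounded degree vanishing at $0$. So every subsequential limit is a nonconstant finite Blaschke product $B$. By Hurwitz's theorem $B\circ\psi^{-1}$ is admissible, and we conclude by uniqueness.
\end{proof}

Let $\phi_1,\phi_2$ be admissible on a simply connected domain $W\ne\C$, and suppose that $w=u_{\phi_1}-u_{\phi_2}=\log(\sigma_{\phi_1}/\sigma_{\phi_2})\ge0$. The function $w$ does not depend on the choice of a holomorphic coordinate, and
\begin{equation}\label{eq:w}
0\le\Delta w=4\sigma_{\phi_1}^2(1-e^{-2w})\le4\lambda_W^2.
\end{equation}
On a Poincar\'e disc of radius $2$, therefore, $w$ differs from a nonnegative harmonic function by a Green potential which is bounded by an absolute constant. Harnack's inequality gives
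\begin{equation}\label{eq:Harnack}
1+w(z')\le C\,(1+w(z))\quad\text{if }\ \mathrm{dist}_W(z,z')\le1,
\end{equation}
where $\mathrm{dist}_W$ is the Poincar\'e distance and $C$ is absolute. We need a boundary version, whose proof uses an argument of Domar \cite{Domar}. It will be applied near circular arcs, after a M\"obius change of variable.

\begin{lemma}\label{lem:boundary}
Suppose in addition that, in some coordinate $z=x+\I y$, the domain $W$ is the half-disc $\{|z|<3,\ y>0\}$, and that $|\phi_1|$ and $|\phi_2|$ tend to $1$ on $(-3,3)$. Then
\[
w(z)\le C\,(1+w(\I))\,y\quad\text{for }z\in W,\ |z|\le1,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By reflection, each $\phi_j$ extends across $(-3,3)$ with nonzero derivative, so $2y\,\sigma_{\phi_j}\to1$ there. Hence $w$, extended by zero to $y\le0$, is continuous and subharmonic on $\D_3$. Put $S=1+w(\I)$. Iterating \eqref{eq:Harnack}, we get $w\le CS|y|^{-A}$ on $\overline\D_2$ for an absolute constant $A>0$.

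Let $z$ maximize $(2-|z|)^Aw(z)$ on $\overline\D_2$; we may assume that the maximum is positive. Put $d=(2-|z|)/2$. On the disc of radius $d$ about $z$ we have $w\le2^Aw(z)$. The part of this disc where $|y|<\delta d$ has relative area at most $2\delta$. With $\delta=2^{-A-2}$, the mean value inequality gives
\[
w(z)\le\tfrac12w(z)+CS(\delta d)^{-A}.
\]
Thus $d^Aw(z)\le CS$, and so $w\le CS$ on $\overline\D_{3/2}$. To finish, compare $w$ with the harmonic measure of the semicircle in the upper half of $\D_{3/2}$.
\end{proof}

We can now describe the functions which are not thick.

\begin{lemma}\label{lem:local}
Assume that $\omega$ is not thick.
\begin{enumerate}[\rm (a)]
\item If $M=\D$, then $\omega$ is thin on $\D$.
\item If $M=\C$, then the zeros $z_k\ne0$ of $\omega$, counted with multiplicity, satisfy $\sum_k|z_k|^{-1/2}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ such that $\omega$ is thin on both $W_r^+$ and $W_r^-$.

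(a) Suppose that $\omega$ is not thin on $\D$. By Lemma \ref{lem:limits}(a), $t_s=-u_{\D_s}(0)\to\infty$ as $s\to1$. Applying \eqref{eq:Harnack} to $u_{\D_{s'}}-u_{\D_s}$ with $s'<s$ fixed, we see that the functions $-u_{\D_s}/t_s$ are locally uniformly bounded. Their Laplacians tend to $0$ locally uniformly. So, along a sequence $s\to1$, they converge to a harmonic function $p\ge0$ on $\D$ with $p(0)=1$.

Fix $\zeta\in b\D$. The sector $S=\{r<|z|<1,\ |\arg(z/\zeta)|<\pi/4\}$ lies in $W_r^+$ or in $W_r^-$, so $\omega$ is thin on $S$. By Nehari's inequality the functions $u_{S\cap\D_s}$ remain locally bounded on $S$ as $s\to1$. Hence $w_s=u_{S\cap\D_s}-u_{\D_s}\ge0$ satisfies $w_s/t_s\to p$ on $S$. Lemma \ref{lem:boundary}, applied along the circle $|z|=s$, gives $w_s\le Ct_s(s-|z|)$ in a neighbourhood of $\zeta$ in $\D_s$. Neither $C$ nor the size of this neighbourhood depends on $s$. Therefore $p$ tends to $0$ at every $\zeta\in b\D$, which contradicts $p(0)=1$.

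(b) In the variable $\zeta=\sqrt z$, the domain $W_r^+$ contains the half-plane $\Re\zeta>\sqrt r$. A bounded holomorphic function there has a bounded derivative on $\Re\zeta>\sqrt r+1$, so its critical points in the latter half-plane satisfy the Blaschke condition. This gives the convergence of the sum over the zeros with $\Re z_k\ge0$. For the other zeros, use $W_r^-$.
\end{proof}

\section{Proof of Theorem \ref{th:scalar}}\label{sec:proof}

After a dilation of the variable we may assume that $K\subset\D\Subset M$ and that $\omega$ has no zeros on $b\D$. We may also assume that $\epsilon<1$. Fix $R>\max\{R_0,\,2\max_{\overline\D}|\omega|\}$.

\smallskip
\noindent\emph{Step 1: A model with logarithmic ends.}
For an integer $m\ge1$ put $L=\sqrt m$ and
\[
\xi=\frac{1+z^m}{1-z^m},\qquad h_0=\frac{e^{L(1-\xi)}}{(1-z^m)^2},\qquad F_0(z)=\int_0^zh_0\omega\,dz.
\]
Then $h_0\to1$ uniformly on $K$ as $m\to\infty$. We have $\Re\xi>0$ on $\D$, and
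\begin{equation}\label{eq:dF}
\frac{dF_0}{d\xi}=\frac{e^{L(1-\xi)}\,\omega(z)}{2mz^{m-1}}.
\end{equation}

Let $z_0\in b\D$ with $z_0^m\ne1$, so that $\Re\xi(z_0)=0$. On the disc $|\xi-\xi(z_0)|\le1/(10L)$, the local inverse $z(\xi)$ satisfies $z^m/z_0^m=1+O(1/L)$ and $z/z_0=1+O(1/(Lm))$, uniformly in $z_0$. For large $m$, the quotient of \eqref{eq:dF} by its value at the centre therefore stays within $1/2$ of $1$ on this disc. On its boundary we get
\begin{equation}\label{eq:step}
|F_0-F_0(z_0)|\ge\frac{e^L|\omega(z_0)|}{40Lm}.
\end{equation}
Fix $m$ so large that the right-hand side exceeds $3R$ for all $z_0\in b\D$, and that $|h_0-1|<\epsilon/2$ on $K$. Increasing $R$ slightly, we may assume that it is not the modulus of a critical value of $F_0|_\D$.

Let $D$ be the component of $\{z\in\D:|F_0(z)|<R\}$ which contains $K$. It is simply connected by the maximum principle. If a point $z_0$ as above belonged to $\overline D$, then by \eqref{eq:step} we would have $|F_0|>R$ on a Jordan curve separating $z_0$ from $0$, which is impossible. So $\overline D$ can meet $b\D$ only at the $m$-th roots of unity $z_1,\ldots,z_m$.

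On the radius $[0,z_j)$ we have $0<h_0\le1$. Hence this radius lies in $D$, and $F_0$ tends along it to a limit $a_j$ with $|a_j|<R/2$. Near $z_j$ the function $1/\xi$ is a holomorphic coordinate. Integrating \eqref{eq:dF} along horizontal rays in the $\xi$-plane gives
\[
F_0-a_j=c_j\,e^{-L\xi}\big(1+O(1/\xi)\big)\quad\text{as }\xi\to\infty,\ \Re\xi\ge-1,
\]
where $|c_j|=e^L|\omega(z_j)|/(2Lm)>2R$. So
\[
\tilde\xi=-\log(F_0-a_j)=L\xi+\mathrm{const}+O(1/\xi)
\]
is a conformal coordinate near infinity in $\{\Re\xi>-1/2\}$. In this coordinate the condition $|F_0|<R$ reads $\Re\tilde\xi>\gamma(\Im\tilde\xi)$ for a smooth periodic function $\gamma$, and near infinity the graph of $\gamma$ lies in $\{\Re\xi>0\}$. Thus, near $z_j$, the set $bD$ consists of two arcs ending at $z_j$. Elsewhere it is a regular level curve of $|F_0|$. We conclude that $D$ is a Jordan domain.

The map $B_0=F_0/R\colon D\to\D$ is admissible, and $|B_0|\to1$ on $bD\setminus\{z_1,\ldots,z_m\}$.

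\smallskip
\noindent\emph{Step 2: The masses of the model.}
Put $w_0=u_D-u_{B_0}\ge0$. As in the proof of Lemma \ref{lem:boundary}, $w_0\to0$ on $bD\setminus\{z_1,\ldots,z_m\}$. Near $z_j$, compute in the coordinate $\tilde\xi$, and let $d$ be the minimum of $1$ and the distance to the graph of $\gamma$. Then
\[
\sigma_D\le\frac1d,\qquad\sigma_{B_0}=\frac{R\,e^{-\Re\tilde\xi}}{R^2-|F_0|^2}\ge\frac{c\,e^{-\Re\tilde\xi}}{d}.
\]
Hence $w_0\le C+L\,\Re\xi$ on $D$. In particular, $w_0$ has a harmonic majorant.

Identify $\overline D$ with the closed unit disc by a Riemann map $\zeta$ fixing $0$, and put $\zeta_j=\zeta(z_j)$. From now on, functions and metrics on $D$ are written in the coordinate $\zeta$. Let $G[\,\cdot\,]$ be the Green operator of $-\Delta$ on the disc, and set
\[
P_j(\zeta)=\frac{1-|\zeta|^2}{|\zeta-\zeta_j|^2},\qquad N(w)=4\sigma_D^2(1-e^{-2w}).
\]
The boundary measure of the least harmonic majorant of $w_0$ is carried by the points $\zeta_j$. By \eqref{eq:w} and the Riesz decomposition, there are numbers $t_j\ge0$ such that
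\begin{equation}\label{eq:Riesz}
w_0=\sum_{j=1}^mt_jP_j-G[N(w_0)].
\end{equation}

This equation has no other continuous nonnegative solution $w$. Indeed, since $N$ is increasing, $(w-w_0)^+$ is subharmonic. It is bounded above by the potential $G[N(w_0)]$, so it vanishes. The same argument applies to $(w_0-w)^+$.

\smallskip
\noindent\emph{Step 3: Attaching domains with the same masses.}
For small $\eta>0$ let
\[
\Gamma_j=D\cap\{|\zeta-\zeta_j|=\eta\},\qquad D_\eta=D\setminus\bigcup_j\{|\zeta-\zeta_j|\le\eta\}.
\]
Given a bounded continuous function $w\ge0$ on $\Gamma_j$, let $H_j[w]$ be the bounded harmonic function on $D_\eta$ with boundary values $w$ on $\Gamma_j$ and $0$ elsewhere. Choose closed arcs $J_j\subset bD\cap\{|\zeta-\zeta_j|<\eta/10\}$.

We construct pairwise disjoint closed Jordan domains $T_1,\ldots,T_m\subset M$, with $T_j\cap\overline D=J_j$, such that the interior $D_j$ of $\overline D\cup T_j$ satisfies
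\begin{equation}\label{eq:full}
H_j[u_D-u_{D_j}](0)>t_j.
\end{equation}
Suppose that $T_1,\ldots,T_{j-1}$ have been found. Their union $\Lambda$ with $\overline D$ is a closed Jordan domain, and it lies in a disc $\D_r\Subset M$. Since $\omega$ is thick, it is not thin on one of the domains $W_r^\pm$; call it $W$. Choose a closed strip in $\overline\D_r$ which meets $\Lambda$ exactly in $J_j$, and meets $b\D_r$ exactly in an arc away from the slit. Let $T_j$ be the union of this strip and a closed annular sector in $W\cup b\D_r$ adjacent to that arc. As the sector grows to fill $W$, the domains $D_j$ increase to a domain containing $W$. By Lemma \ref{lem:limits}(a), condition \eqref{eq:full} holds once the sector is large enough.

Identify $T_j$ homeomorphically with a closed half-disc whose diameter is $J_j$. For $s\in[0,1]$ let $T_j(s)$ be its image under compression towards the diameter by the factor $s$. Thus $T_j(0)=J_j$ and $T_j(1)=T_j$. For $\tau\in[0,1]^m$ let $\Omega_\tau$ be the interior of $\overline D\cup\bigcup_jT_j(\tau_j)$, which is a Jordan domain, and put
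\[
w_\tau=u_D-u_{\Omega_\tau}\ge0,\qquad\mu_j(\tau)=H_j[w_\tau](0).
\]
The function $w_\tau$ tends to $0$ on $bD$, except on the arcs $J_j$ with $\tau_j>0$. The functions $\mu_j$ are continuous, by Lemma \ref{lem:limits}(b) and because $w_\tau\le w_{(1,\ldots,1)}$. If $\tau_j=1$, then $\mu_j(\tau)>t_j$ by \eqref{eq:full} and monotonicity.

Let $\pi\colon\R\to[0,1]$ be the nearest point projection. By Brouwer's theorem, the self-map
\[
\tau\longmapsto\big(\pi(\tau_j+t_j-\mu_j(\tau))\big)_{j=1,\ldots,m}
\]
of the cube has a fixed point $\tau$. At this point no $\tau_j$ equals $1$, and for every $j$
\begin{equation}\label{eq:alt}
\text{either}\quad\tau_j>0\ \text{ and }\ \mu_j(\tau)=t_j,\qquad\text{or}\quad\tau_j=0\ \text{ and }\ \mu_j(\tau)\ge t_j.
\end{equation}
We write $\Omega^\eta$ and $w^\eta$ for the resulting domain and function.

\smallskip
\noindent\emph{Step 4: The limit $\eta\to0$.}
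In this step all constants are independent of $\eta$.

Consider an index $j$ with $\tau_j>0$, and put $q_j=(1-\eta)\zeta_j$. The middle half of $\Gamma_j$ lies at bounded Poincar\'e distance from $q_j$, and its harmonic measure in $D_\eta$ at $0$ is at least $c\eta$. By \eqref{eq:Harnack} and $\mu_j(\tau)=t_j$, it follows that $1+w^\eta(q_j)\le C/\eta$. Apply Lemma \ref{lem:boundary} in half-discs of size comparable to $\eta$ about the two endpoints of $\Gamma_j$, and apply \eqref{eq:Harnack} on the rest of $\Gamma_j$. This gives
\[
w^\eta\le C\,(1-|\zeta|)/\eta^2\le CP_j\quad\text{on }\Gamma_j.
\]

Remove from $D$ only the discs $\{|\zeta-\zeta_j|\le\eta\}$ with $\tau_j>0$. The maximum principle on the remaining domain shows that
\begin{equation}\label{eq:majorant}
w^\eta\le C\sum_{\tau_j>0}P_j
\end{equation}
there, and in particular on $D_\eta$. If $\tau_j=0$, then \eqref{eq:majorant} gives $w^\eta\le C\eta^2P_j$ on $\Gamma_j$, so $0\le t_j\le\mu_j(\tau)\le C\eta^2$. In both cases of \eqref{eq:alt} we therefore have
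\[
0\le H_j[w^\eta]\le CP_j,\qquad\big|H_j[w^\eta](0)-t_j\big|\le C\eta^2.
\]
A harmonic function between $0$ and $CP_j$ is a multiple of $P_j$. Hence $H_j[w^\eta]\to t_jP_j$ as $\eta\to0$.

The functions $w^\eta$ and their Laplacians are locally uniformly bounded. Let $w$ be a locally uniform limit along a sequence $\eta\to0$. If $G_\eta$ denotes the Green operator of $D_\eta$, then
\[
w^\eta=\sum_jH_j[w^\eta]-G_\eta[N(w^\eta)]\quad\text{on }D_\eta.
\]
The Green functions of $D_\eta$ increase to that of the disc. By \eqref{eq:majorant},
\[
N(w^\eta)\le\frac{C\min\{1,\sum_jP_j\}}{(1-|\zeta|)^2}\quad\text{on }D_\eta.
\]
The right-hand side has a finite Green potential, because the integral of $\min\{1,P_j\}$ over the circle $|\zeta|=r$ is $O(\sqrt{1-r})$. By dominated convergence $w$ solves \eqref{eq:Riesz}, and hence $w=w_0$. This means that $u_{\Omega^\eta}\to u_{B_0}$ locally uniformly on $D$.

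Returning to the coordinate $z$, normalize $B^\eta=B_{\Omega^\eta}$ so that it vanishes at $0$ and $(B^\eta)'/\omega$ is positive at $0$. Every subsequential limit of $B^\eta$ induces the same metric on $D$ as $B_0$. So it differs from $B_0$ by an automorphism of $\D$, which is the identity by the normalization. Consequently $R\,(B^\eta)'/\omega\to h_0$ uniformly on $K$. For small $\eta$, the domain $\Omega=\Omega^\eta$ and the map $F=RB^\eta$ satisfy the conclusion of Theorem \ref{th:scalar}. \qed

\section{Applications of Theorem \ref{th:scalar} to minimal surfaces}\label{sec:appl}

Let $M$ be $\D$ or $\C$, and let $f\colon M\to\Agot_*$ be a holomorphic lifting of $\Gscr$. We first show that one thick coordinate suffices for (B). The set $\Ocal^*(M)$ with the compact-open topology is a Baire space, since $\Ocal^*(M)\cup\{0\}$ is closed in the space of all holomorphic functions.

\begin{lemma}\label{lem:barrier}
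Assume that $\omega=e\cdot f$ is thick for some unit vector $e\in\R^n$. Then the immersion $X_h$ in \eqref{eq:Xh} is almost proper for a residual set of $h\in\Ocal^*(M)$.
\end{lemma}

\begin{proof}
Exhaust $M$ by closed discs $K_k$ centred at $0$. Let $\mathcal U_k$ be the set of those $h$ for which $|X_h|>k$ on the boundary of some relatively compact domain containing $K_k$. This set is open, and $X_h$ is almost proper if $h\in\bigcap_k\mathcal U_k$. It remains to prove that $\mathcal U_k$ is dense. Since $f$ may be replaced by any other lifting, it is enough to approximate the function $1$ on a given disc $K=K_l$, $l\ge k$.

Take $R$, $\Omega$, $F$ and $h$ from Theorem \ref{th:scalar}, with $\epsilon$ small and $R>4k$ large. Note that $F$ is bounded on $K$ independently of $R$. Choose $R_1\in(R/2,R)$ which is not the modulus of a critical value of $F$. Let $\Omega_1\Subset\Omega$ be the component of $\{|F|<R_1\}$ containing $K$; it is a smoothly bounded Jordan domain. Put
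\[
h_1=\frac{h}{1+F^2/R_1^2}\in\Ocal^*(\Omega_1),\qquad X=\Re\int_0^zh_1f\,dz.
\]
Then $h_1$ is close to $1$ on $K$, and
\[
e\cdot X=R_1\,\Re\arctan(F/R_1).
\]

At a point of $b\Omega_1$ where $F\ne\pm\I R_1$, the function $|e\cdot X|$ tends to $\pi R_1/4>k$. At each of the finitely many remaining points $z_0\in b\Omega_1$, the map $h_1f$ has a simple pole whose residue $v$ lies in $\Agot_*$. A nonzero null vector has nonzero real part. Hence
\[
X(z)=\Re(v)\log|z-z_0|+O(1)\longrightarrow\infty\quad\text{as }z\to z_0\text{ in }\Omega_1.
\]
It follows that $|X|>k$ on the boundary of a smooth closed Jordan domain $K'\subset\Omega_1$ which contains $K$ in its interior. By Runge's theorem we can approximate $\log h_1$ on $K'$ by a polynomial $q$. Then $e^q\in\mathcal U_k$, and $e^q$ is close to $1$ on $K$.
\end{proof}

If no coordinate is thick, we average over all coordinates. Let $E$ be a subset of positive measure of the unit sphere $S\subset\R^n$, and let $\nu$ be the normalized surface measure on $E$. There is a constant $C=C(E)$ such that
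\begin{equation}\label{eq:average}
\int_E\log|e\cdot v|\,d\nu(e)\ge\log|v|-C\quad\text{for all }v\in\Agot_*.
\end{equation}
Indeed, for $|v|=1$ we have $|e\cdot\Re v|\le|e\cdot v|\le1$ and $|\Re v|=1/\sqrt2$, and the integral of $\log|e\cdot\Re v|$ over $S$ is finite and independent of $v$.

\begin{lemma}\label{lem:average}
Let $M=\D$. If $e\cdot f$ is thin on $\D$ for every $e\in S$ with $e\cdot f(0)\ne0$, then $hf$ satisfies \eqref{eq:Bergman} for some $h\in\Ocal^*(\D)$.
\end{lemma}

\begin{proof}
The derivative of a bounded holomorphic function satisfies \eqref{eq:Bergman}, by Green's formula. So, for every such $e$, there is $h_e\in\Ocal^*(\D)$ with
\begin{equation}\label{eq:he}
\int_\D|h_e|^2\,|e\cdot f|^2(1-|z|^2)\,dA\le1.
\end{equation}
Let $E_k$ be the set of $e\in S$ for which $|e\cdot f(0)|\ge1/k$ and $h_e$ can be chosen with $|h_e(0)|\ge1/k$. The products $h_e\,(e\cdot f)$ are locally uniformly bounded by \eqref{eq:he}. The functions $e\cdot f$ with $|e\cdot f(0)|\ge1/k$ form a compact family which does not contain $0$. Hence the functions $h_e$, $e\in E_k$, are locally uniformly bounded, by the maximum principle. The theorems of Montel, Hurwitz and Fatou now show that $E_k$ is closed. These sets cover almost all of $S$, so one of them, $E=E_k$, has positive measure.

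By the strong law of large numbers and Fubini's theorem, there is a sequence $e_i\in E$ such that
\[
\frac1N\sum_{i=1}^N\log|e_i\cdot f(z)|\longrightarrow\int_E\log|e\cdot f(z)|\,d\nu(e)\quad\text{for almost every }z\in\D.
\]
Put $H_N=\prod_{i=1}^Nh_{e_i}^{1/N}$, with any choice of the roots. These functions are locally uniformly bounded and $|H_N(0)|\ge1/k$, so a subsequence converges to some $h\in\Ocal^*(\D)$. By \eqref{eq:he} and H\"older's inequality,
\[
\int_\D|H_N|^2\prod_{i=1}^N|e_i\cdot f|^{2/N}(1-|z|^2)\,dA\le1.
\]
Fatou's lemma and \eqref{eq:average} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Taking the real part shows that (b)$\Rightarrow$(a). The implication (a)$\Rightarrow$(c), with $f=\di X/dz$, is Green's formula for $|X|^2$. If (c) holds, then Lemma \ref{lem:bounded} gives a bounded conformal harmonic map $\Re\int hf\,dz$ with the Gauss map $\Gscr$, so (d) follows from Theorem \ref{th:never}.

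Now let $f\colon\D\to\Agot_*$ be a lifting of $\Gscr$. If $e\cdot f$ is thick for some $e\in S$, then by Lemma \ref{lem:barrier} the almost proper immersions are residual, and (d) fails. Otherwise, Lemmas \ref{lem:local}(a) and \ref{lem:average} provide a nowhere vanishing lifting which satisfies \eqref{eq:Bergman}, and Lemma \ref{lem:bounded} yields (b). This proves (d)$\Rightarrow$(b), as well as the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $M=\D$ this is the equivalence (a)$\Leftrightarrow$(d) in Theorem \ref{th:criterion}. Let $M=\C$; we must prove (B). By Lemma \ref{lem:barrier} we may assume that no $e\cdot f$ is thick.

For $e\in S$ with $e\cdot f(0)\ne0$, let $N_e(r)$ be the Nevanlinna counting function of the zeros of $e\cdot f$. Lemma \ref{lem:local}(b) says that $\int_1^\infty N_e(r)r^{-3/2}\,dr<\infty$. Choose a set $E\subset S$ of positive measure on which these integrals are uniformly bounded and $e\cdot f(0)\ne0$. By Jensen's formula and \eqref{eq:average}, the increasing function
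\[
T(r)=\frac1{2\pi}\int_0^{2\pi}\log|f(re^{\I\theta})|\,d\theta
\]
is at most $\int_EN_e(r)\,d\nu(e)+C$. Hence $T(r)=o(r^{1/2})$.

Fix $e\in E$. Changing the lifting $f$ alters $T$ only by a constant, so we may assume that $e\cdot f$ is the product $\Pi(z)=\prod_k(1-z/z_k)$ over its zeros. Since $\sum_k|z_k|^{-1/2}<\infty$, we have $\log^+|\Pi(z)|=o(|z|^{1/2})$. Moreover, $|\Pi|\le|f|$ gives
\[
\log^+|f|\le\log|f|-\log|\Pi|+\log^+|\Pi|.
\]
So the mean of $\log^+|f|$ over $b\D_r$ is $o(r^{1/2})$. By subharmonicity the same holds for its maximum. Therefore the immersion $X=\Re\int_0^zf\,dz$ satisfies $\log^+|X(z)|=o(|z|^{1/2})$.

We finish with Wiman's classical argument. Suppose that a component of $\{|X|\le R\}$ is unbounded, and let $z_0$ be one of its points. Since $X$ is conformal and harmonic, $s=\log^+(|X|/R)$ is subharmonic. It vanishes somewhere on every circle centred at $z_0$. The Beurling--Nevanlinna theorem \cite[\S4.5]{Ransford} gives
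\[
s(z)\le C\Big(\frac{|z-z_0|}{r}\Big)^{1/2}\max_{|z'-z_0|=r}s(z')\qquad\text{for }|z-z_0|<r.
\]
Letting $r\to\infty$, we find that $X$ is bounded, contrary to Liouville's theorem. Thus $X$ is almost proper.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
For $n=3$, the map
\begin{equation}\label{eq:spinor}
(a,b)\longmapsto f=\big(a^2-b^2,\ \I(a^2+b^2),\ 2ab\big)
\end{equation}
is a two-sheeted covering $\C^2\setminus\{0\}\to\Agot_*$. The associated complex Gauss map is $b/a$, and $|f|=\sqrt2\,(|a|^2+|b|^2)$. So the first two assertions follow from Theorems \ref{th:main} and \ref{th:criterion}. If $g=b/a$, then $T(r,g)$ is at most the mean of $\log\max\{|a|,|b|\}$ over $b\D_r$ plus a constant. By Jensen's inequality, $e^{4T(r,g)}$ is bounded by a constant times the mean of $|a|^4+|b|^4$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
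The first claim is trivial for constant maps. A nonconstant map omitting five points is not the Gauss map of a complete surface \cite{Fujimoto}, so (B) fails and (A) holds.

For the second claim we may assume, after a rotation, that $a_1,\ldots,a_4\in\C$. If $g$ is the universal covering, then
\[
f=\big(1-g^2,\ \I(1+g^2),\ 2g\big)\,\frac{g'}{\prod_j(g-a_j)}
\]
is a holomorphic lifting $\D\to\Agot_*$. The Poincar\'e metric of $\CP^1\setminus\{a_1,\ldots,a_4\}$ is bounded above by a constant multiple of $(1+|w|^2)\,|dw|/\prod_j|w-a_j|$. Hence $|f|\ge c/(1-|z|^2)$. It follows that $hf$ violates \eqref{eq:Bergman} for every holomorphic function $h\not\equiv0$, so (B) holds.
\end{proof}

\section{A Gauss map of no proper minimal surface}\label{sec:example}

We prove Theorem \ref{th:notproper} by finding a nonproper null curve of slow growth, and showing that slow growth leaves only constant multipliers available.

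\begin{lemma}\label{lem:slow}
There are entire functions $a,b$ without common zeros such that the map $f$ in \eqref{eq:spinor} satisfies $\log|f(z)|\le C(1+|z|^{1/5})$, and $F=\int_0^zf\,dz$ is bounded on a sequence tending to infinity.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach space of entire functions $\sum_kc_kz^k$ with the norm $\sum_k(k!)^5|c_k|$. Polynomials are dense in $\mathcal A$, and every pair $(a,b)\in\mathcal A^2$ satisfies the growth condition. For each $k$, the pairs without common zeros in $\overline\D_k$ form an open dense set. The pairs for which $|F(z)|<1$ at some point with $|z|>k$ form an open set. By Baire's theorem it suffices to prove that this set is dense too.

Let $a,b$ be polynomials of degree at most $N$, whose coefficients of $z^N$ are $a_N$ and $b_N\ne0$. Choose real polynomials $e_1,e_2,e_3$, divisible by $t^{N+1}$, which are orthonormal in $L^2[0,1]$ and orthogonal to $t^N$. Let $V$ be their complex span. For $\alpha,\beta\in V$ put
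\[
a_R(z)=a(z)+R^N\alpha(z/R),\qquad b_R(z)=b(z)+R^N\beta(z/R).
\]
As $R\to\infty$, these converge to $a$ and $b$ in $\mathcal A$, uniformly for bounded $\alpha,\beta$. The null curve of $(a_R,b_R)$ vanishes at $z=R$ exactly when
\begin{equation}\label{eq:null}
\int_0^1(A^2,AB,B^2)\,dt=0,\qquad A(t)=R^{-N}a_R(Rt),\quad B(t)=R^{-N}b_R(Rt).
\end{equation}
This system is polynomial in $\alpha$, $\beta$ and $1/R$. At $1/R=0$ we have $A=a_Nt^N+\alpha$ and $B=b_Nt^N+\beta$. With $\kappa=\|t^N\|_{L^2}$, a solution is then given by
\[
\alpha=\I\kappa a_Ne_1+e_2+\I e_3,\qquad\beta=\I\kappa b_Ne_1.
\]
These two vectors are linearly independent, so the differential of the integral in \eqref{eq:null} with respect to $(\alpha,\beta)\in V^2$ is surjective. The implicit function theorem gives bounded solutions for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:notproper}]
Take $g=b/a$ from Lemma \ref{lem:slow}, and suppose that $X_h$ is proper for some $h\in\Ocal^*(\C)$. If $h$ were constant, then $X_h=\Re(hF)$ would be bounded on a divergent sequence. So $p_0=-\log|h|$ is a nonconstant harmonic function on $\C$.

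Let $U_0$ be a component of $\{p_0>0\}$. It is simply connected by the minimum principle, and its complement contains a disc centred at some point $z_0$. A Riemann map $\psi\colon\D\to U_0$ is univalent, so it belongs to the Hardy space $H^s$ for every $s<1/2$ \cite[Theorem 3.16]{Duren}. Hence there is a harmonic function $q\ge1$ on $U_0$ such that $q\circ\psi$ is the Poisson integral of an integrable function and
\[
|f(z)|\,|z-z_0|^2\le e^{q(z)},\qquad z\in U_0.
\]

Almost all radial limits of $\psi$ lie in $bU_0$, where $p_0=0$. So $p_0\circ\psi$ is the Poisson integral of a nonzero singular measure, and it cannot be dominated by $q\circ\psi$. Therefore $p=p_0-q$ is positive on a nonempty open set $U=\{z\in U_0:p(z)>0\}$. Since $q\ge1$, we have $\overline U\subset U_0$, and $p=0$ on $bU$. On $U$,
\[
|\nabla X_h|^2=e^{-2p_0}|f|^2\le e^{-2p}|z-z_0|^{-4}\le e^{-2p}\Delta v,
\]
where $v=|z-z_0|^{-2}$ is bounded. This contradicts Lemma \ref{lem:max}.
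\end{proof}

\end{document}
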